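# Subsonic Euler flow past a body of revolution without convexity of the upstream shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wang and Wang constructed axisymmetric subsonic flows past an obstacle when the upstream velocity satisfies $ru_\infty''\ge u_\infty'$. We construct subsonic flows with no convexity, monotonicity or decay assumption on $u_\infty$. They form connected families on which the maximal Mach number takes every value below 1. For bodies with one crest, the single condition $u_\infty''(0)\le0$ yields flows without stagnation points, and this condition is sharp. For nonincreasing profiles we treat all bodies in their class, prove new uniqueness theorems, and give conditions under which the Mach number tends to 1 at the critical density.

## 1. Results

Let $f\in C^{2,\nu}(\mathbb R)$, $0<\nu<1$, be nonnegative, not identically zero, and zero outside $[0,1]$. Put $J=\max f$, $\Omega=\{(x,r):r>f(x)\}$ and $\Gamma=\partial\Omega$. The *wall* is $\Gamma\cap\{r>0\}$. The body is *single-crested* if $\{f'>0\}$ and $\{f'<0\}$ are intervals.

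We study steady axisymmetric isentropic flow with velocity $U=(u,v)$ and speed $q=|U|$:
$$\operatorname{div}(r\rho U)=0,\qquad \rho(U\cdot\nabla)U+\nabla p=0\ \text{ in }\Omega,\qquad v=f'u\ \text{ on }\Gamma. \tag{1}$$
All differential operators refer to the $(x,r)$ plane. The pressure law is $\rho^\gamma/\gamma$ with $\gamma>1$. We divide the density by its upstream value $\rho_\infty$ and put $\varepsilon=\rho_\infty^{1-\gamma}$. The normalized pressure, enthalpy and Mach number are then
$$p=\frac{\rho^\gamma-1}{\gamma\varepsilon},\qquad h=\frac{\rho^{\gamma-1}-1}{(\gamma-1)\varepsilon},\qquad M^2=\frac{\varepsilon q^2}{\rho^{\gamma-1}}.$$
The value $\varepsilon=0$ means incompressible flow, with $\rho=1$ and $h=p$. Throughout, the upstream profile satisfies
$$u_\infty\in C^{2,\nu}_{\rm loc}[0,\infty),\quad u_\infty'(0)=0,\quad \inf u_\infty>0,\quad \sup(u_\infty+|u_\infty'|)<\infty. \tag{H}$$
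It is uniformly subsonic when $\varepsilon<\varepsilon_*:=(\sup u_\infty)^{-2}$.

A *flow* is a solution $(p,U)\in C^{1,\alpha}_{\rm loc}(\Omega)\cap C^\alpha(\overline\Omega)$ of (1), for some $\alpha>0$, such that $\sup M<1$ and $(p,u-u_\infty(r),v)\to0$ uniformly as $|x|+r\to\infty$. It is *stagnation-free* if $U\ne0$ in $\Omega$.

### Previous results

Potential flow past a body was treated by Dong and Ou [7]. For the rotational problem, the best result I know is that of Wang, Wang and Wang [1]. They assume that $u_\infty$ has a positive limit at infinity and that
$$ru_\infty''(r)\ge u_\infty'(r)\quad\text{for all } r\ge0. \tag{S}$$
These assumptions force $u_\infty'\le0$. For $\rho_\infty>\rho_{cr}$ they obtain a unique subsonic solution with $u>0$ off the axis. At $\rho_{cr}$ they obtain a dichotomy: either $\sup M\to1$, or the solutions cannot be continued in a uniformly subsonic way.

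Conditions like (S) are also used for axisymmetric nozzles [5, 6], and convexity is used for plane flow past a wall [2]. For plane nozzles, convexity was removed by Chen, Huang, Wang and Xiang [3]; see also Chen, Deng and You [4].

### New results

**Theorem 1 (arbitrary shear).** Assume only (H). For every $\mu\in(0,1)$ there is a set $\mathcal C_\mu$ of flows $(\varepsilon,p,U)$ with $M\le\mu$, compact and connected in the supremum norm, which contains an incompressible flow and a flow with $\sup M=\mu$. In particular, a flow exists for every sufficiently large $\rho_\infty$.

These flows satisfy $|p|+|u-u_\infty|+|v|\le C/(1+r)$. As $|x|\to\infty$, $\nabla(p,u-u_\infty,v)\to0$ locally uniformly in $r>0$. If $ru_\infty'$ is bounded, then $r^{1/2}(\rho u-u_\infty,\rho v)\in L^2(\Omega)$.

**Theorem 2 (no stagnation).** Assume one of the following.

- **(M)** $u_\infty'\le0$, and the body is arbitrary.
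- **(U)** $u_\infty(|r|)$ is $C^4$ near $r=0$, $u_\infty''(0)\le0$, and the body is single-crested.

Then $\mathcal C_\mu$ can be chosen so that each of its flows has $\inf_{\overline\Omega}q>0$, and every streamline runs from $x=-\infty$ to $x=+\infty$. In case (M), moreover, $\inf_{\overline\Omega}u>0$ and $|v|\le\|f'\|_\infty u$.

**Theorem 3 (sharpness).** If $u_\infty''(0)>0$, there is a single-crested body such that, for all small $\varepsilon$, every flow past it has a stagnation point in $\Omega$.

**Theorem 4 (uniqueness and the critical density).** Assume (M). For a given $\varepsilon$ there is at most one flow with $u>0$ in $\Omega$ in each of these cases:

- (a) $\varepsilon\le\varepsilon_0$, for some $\varepsilon_0(f,u_\infty,\gamma)>0$;
- (b) $\|f'\|_\infty\le3/2$;
- (c) (S) holds.

In cases (b) and (c) there is $\varepsilon_{cr}\in(0,\varepsilon_*)$ such that this flow exists and depends continuously on $\varepsilon\in[0,\varepsilon_{cr})$, and
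$$\sup M\to1\quad\text{as }\varepsilon\uparrow\varepsilon_{cr}.$$

Thus, for smooth profiles, $u_\infty''(0)\le0$ is necessary and sufficient for every single-crested body to admit stagnation-free flows at low Mach number. For $K>0$, Theorem 2 covers the flat-topped jet $1+Ke^{-r^4}$, the annular jet $1+Kr^4e^{-r^2}$, the wake $2-e^{-r^4}$, and $2+\cos r$. None of these satisfies (S).

The hypotheses of [1] imply (H), (M) and (c). They also give $r|u_\infty'|\le2u_\infty(0)$, because $|u_\infty'|/r$ is nonincreasing. So we recover the main theorem of [1], with the far-field condition understood uniformly. We add that $u>0$ on the axis and at the tips, and that the critical density can be chosen so that the sonic alternative holds.

For nonmonotone profiles we do not claim uniqueness, nor that $u>0$.

### Standard tools

Besides maximum principles and Schauder theory [10], we use four facts. A *continuum* is a compact connected set. In (T1)–(T3), $L=a_{ij}\partial_{ij}+b\cdot\nabla+c$ is uniformly elliptic in two variables and has bounded coefficients.

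- **(T1)** [13], [10, Ch. 12]. The $C^{1,\alpha}$ norm of $g$ is locally bounded in terms of $\sup|g|$ and $\sup|Lg|$. This holds up to a $C^2$ boundary carrying $C^2$ Dirichlet data.
- **(T2)** [11]. Suppose $a_{ij}\in C^1$, $Lg=0$ and $g\not\equiv0$ in a domain. Near each zero, after a linear change of variables, $g$ is asymptotic to a nonzero homogeneous harmonic polynomial.
- **(T3)** (From [10, Thm 9.1].) Suppose $Lg=0$ in a bounded open set $N$ and $g=0$ on $\partial N$. If $\|c\|_{L^2(N)}$ is small in terms of the ellipticity, $\sup|b|$ and $\operatorname{diam}N$, then $g=0$.
- **(T4)** [12]. Let $X$ be a Banach space and $T:[0,2]\times X\to X$ continuous and compact. If $T(0,\cdot)$ is constant and the fixed points are bounded, then a continuum of fixed points joins $t=0$ to $t=2$.

## 2. The stream function and the displacement

Put $y=r^2/2$. Define $\Psi$ and $B$ on $[0,\infty)$ by
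$$\Psi(y)=\int_0^r su_\infty(s)\,ds,\qquad B(\Psi(y))=\tfrac12u_\infty(r)^2.$$
At the argument $\Psi(y)$ we have
$$B'=\frac{u_\infty'}{r},\qquad B''=\frac{ru_\infty''-u_\infty'}{r^3u_\infty}.$$
Hence $B'$ is locally Hölder on $[0,\infty)$, $|B'(s)|\le C(1+s)^{-1/2}$, and $B\in C^{2,\nu}_{\rm loc}(0,\infty)$. In case (U), $B''$ is bounded near $0$. In both cases (M) and (U),
$$B'(s)\le Cs\qquad(s\ge0). \tag{2}$$

The stream function is defined by $\psi=0$ on $\Gamma$ and $\mathbf m:=(\psi_r,-\psi_x)/r=\rho U$. Write $m=|\mathbf m|$.

For a stagnation-free flow, $\psi$ has no critical point in $\Omega$ and is positive there outside a bounded set. Hence $\psi>0$ in $\Omega$. A positive level set is bounded in $r$, has no closed component, and is a single graph for large $|x|$. It is therefore one curve from $x=-\infty$ to $x=+\infty$. Bernoulli's law and the momentum equation then give
$$\tfrac12q^2+h=B(\psi),\qquad \operatorname{div}\frac{\nabla\psi}{r\rho}=r\rho B'(\psi). \tag{3}$$
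Conversely, (3) implies the Euler equations, whether or not there are stagnation points.

With $\Lambda=1+(\gamma-1)\varepsilon B$, Bernoulli's law reads
$$\rho^{\gamma-1}=\frac{\Lambda}{1+\frac{\gamma-1}2M^2},\qquad z:=\varepsilon m^2\Lambda^{-\frac{\gamma+1}{\gamma-1}}=M^2\Big(1+\frac{\gamma-1}2M^2\Big)^{-\frac{\gamma+1}{\gamma-1}}. \tag{4}$$
The last expression is increasing for $M<1$.

**Truncation.** Fix $\mu<\mu'<1$ and let $0\le\varepsilon\le\mu^2\varepsilon_*$. Extend $B$ to $s<0$ by $B'(s)=B'(0)(1+s/\eta)_+$. Here $\eta>0$ is so small that $\inf B>0$ and $2\mu^2\varepsilon_*\sup B<\mu'^2$.

Let $\sigma(z)<1$ be smooth, nondecreasing and eventually constant, and equal to $M^2$ while $M\le\mu'$. Define $\rho(m,B)$ by the first formula in (4), with $\sigma(z)$ in place of $M^2$. Consider
$$\mathcal L\psi:=a_{ij}\psi_{ij}-\frac{\psi_r}r=r^2\rho^2B'(\psi),\qquad a=I-\sigma\,\frac{\mathbf m\otimes\mathbf m}{m^2}. \tag{5}$$
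This equation is uniformly elliptic, and $a,\rho$ are smooth in $(\mathbf m,B,\varepsilon)$. Where $\sigma<\mu'^2$ it is the nondivergence form of (3). Its solutions are $C^3$ where $\psi>0$.

For small $|\delta|$, let $\rho_\delta$ be the density with enthalpy $\delta$, and put $w_\delta=\rho_\delta\sqrt{2(B-\delta)}$. Let $\Psi_\delta:\mathbb R\to\mathbb R$ solve $\Psi_\delta'=w_\delta(\Psi_\delta)$ with $\Psi_\delta(0)=0$. Then $\Psi_0$ extends $\Psi$, and $\Psi_\delta''=\rho_\delta^2B'(\Psi_\delta)$. Subsonicity gives
$$\partial_\delta\ln w_\delta\le-c<0. \tag{6}$$
Define the *displacement*
$$d_\delta=\Psi_\delta^{-1}(\psi)-y,$$
and write $d=d_0$ and $w=w_0(\psi)$. The equation for the displacement has no zeroth-order term and does not involve $B''$.

**Lemma 5.** If $\psi$ solves (5), then
$$a_{ij}\partial_{ij}d_\delta+\mathbf b\cdot\nabla d_\delta=0, \tag{7}$$
where $\mathbf b$ is a locally Hölder function of $(\varepsilon,r,d_\delta,\nabla d_\delta)$ for $r>0$. Where $m$ is bounded, $|\mathbf b|\le C(r^{-1}+r|B'(\psi)|)$.

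*Proof.* Put $\xi=\nabla d_\delta/r$, so that $\nabla\psi=rw_\delta(e_r+\xi)$. Since $a\nabla\psi=\nabla\psi$, equation (5) is equivalent to
$$a_{ij}\partial_{ij}d_\delta=\xi_2+1-a_{22}+\frac{r^2B'(\psi)}{w_\delta}\big(\rho^2-\rho_\delta^2|e_r+\xi|^2\big).$$
The right side is smooth in $\xi$. It vanishes at $\xi=0$, where $a_{22}=1$ and $\rho=\rho_\delta$. Integrating its $\xi$-derivative from $0$ to $\xi$ gives $\mathbf b$. ∎

Let $\mathcal S_\mu$ be the set of pairs $(\varepsilon,\psi)$, with $\psi\in C^2(\overline\Omega\cap\{r>0\})$, that solve (5) and satisfy
$$\psi=0\text{ on }\Gamma,\qquad -J^2/2\le d\le0,\qquad|\psi|\le Kr^2. \tag{8}$$
The constant $K\ge\sup u_\infty$ is fixed in Section 4.

**Lemma 6.** Every stagnation-free flow with $M\le\mu$ belongs to $\mathcal S_\mu$.

*Proof.* The far-field condition gives $\varepsilon\le\mu^2\varepsilon_*$, and Schauder theory gives the regularity at the wall. We have $\partial_rd_\delta=r(\rho u/w_\delta-1)$, and $\rho u/w\to1$ at infinity. Also $d_\delta=-f^2/2$ on $\Gamma$. By (6), $\delta\,d_\delta\ge0$ outside a bounded set.

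The maximum principle for (7) gives $d_\delta\ge-J^2/2$ for $\delta>0$, and $d_\delta\le0$ for $\delta<0$. Let $\delta\to0$. The last bound in (8) follows from $0\le\psi\le\Psi(y)$. ∎

## 3. Estimates

Put $\mathbf e=\mathbf m-(w,0)$, so that $|\mathbf e|=w|\nabla d|/r$. Since $w=\Psi'(y+d)$, the bounds (8) give
$$|w-u_\infty(r)|\le C|d|/(1+r). \tag{9}$$
If $ru_\infty'$ is bounded, the denominator improves to $1+r^2$.

**Lemma 7.** There is $\alpha\in(0,1)$ such that the following hold uniformly on $\mathcal S_\mu$.

1. $\psi$ is bounded in $C^{2,\alpha}_{\rm loc}(\overline\Omega\cap\{r>0\})$, and $|\mathbf e|\le C/(1+r)$.
2. $\mathbf m$ is bounded in $C^\alpha(\overline\Omega)$, and $|m_2|\le Cr^\alpha$.
3. As $|x|\to\infty$, $\mathbf e\to0$ uniformly in $r$, and $\psi\to\Psi(y)$ in $C^2$ locally uniformly in $r>0$.

Consequently $\mathcal S_\mu$ is compact under locally uniform convergence. On it, $\mathbf m$ and $B(\psi)$ vary continuously in the supremum norm.

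*Proof.* **Part 1.** Fix a large $R$ and a point $X_0=(x_0,r_0)$.

For $r_0\le R$, consider $r_0^{-2}\psi(X_0+r_0\xi)$ for $|\xi|<3/4$. It is bounded, and the rescaled wall is uniformly $C^{2,\nu}$. By (T1) and Schauder estimates it is bounded in $C^{2,\alpha}$ on $|\xi|\le1/2$. In particular $m+r|\nabla\mathbf m|\le C$.

For $r_0\ge R$, the function $\phi=(\psi-\Psi(y))/r_0$ and $\mathcal L\phi$ are bounded on the unit disc about $X_0$. By (T1), $\mathbf m$ is bounded in $C^\alpha$ on a smaller disc. So $\mathbf b$ is bounded there, and (T1) applied to (7) gives $|\nabla d|\le C$.

**Part 2.** It suffices to work in $r\le R$. Set
$$\tilde\rho(m,B)=\exp\Big(-\int_0^m\frac{\sigma}{1-\sigma}\frac{dm'}{m'}\Big).$$
In this part only, write $(u,v)=\mathbf m/\tilde\rho$ and $\omega=v_x-u_r$. For fixed $B$, the map $\mathbf m\mapsto(u,v)$ is a diffeomorphism. The identity $\operatorname{div}(r\mathbf m)=0$ and equation (5) become
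$$a_{11}u_x+a_{12}(u_r+v_x)+a_{22}v_r+\frac vr=0,\qquad -\omega=rB'\Big(\frac{\rho^2}{\tilde\rho(1-\sigma)}-\frac{m^2\tilde\rho_B}{\tilde\rho^2}\Big)=O(r). \tag{10}$$
Divide the first equation by $a_{11}$, differentiate in $r$, and substitute $u_r=v_x-\omega$. The coefficients are smooth in $(u,v,B)$, so their $r$-derivatives are $O(|\nabla v|+r)$. We obtain, weakly,
$$v_{xx}+\partial_r\Big(\frac{2a_{12}v_x+a_{22}v_r}{a_{11}}\Big)+\tilde b\cdot\nabla v-\frac{v}{a_{11}r^2}=\operatorname{div}\mathbf g+g_0,$$
with $|\tilde b|+|\nabla a|\le C/r$, $|\mathbf g|\le Cr$ and $|g_0|\le C$.

Because of the negative zeroth-order term, for a fixed small $\eta>0$ the function $1-\eta+4\eta|X-X_0|^2/r_0^2$ is a supersolution of the homogeneous equation in $\Omega\cap\{|X-X_0|<r_0/2\}$. On the wall, $|v|=|uf'|\le C\sqrt r$, because $f'^2\le2\|f''\|_\infty f$. The weak maximum principle [10, Thm 8.16], after scaling, shows that $V(t)=\sup_{r\le t}|v|$ satisfies
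$$V(t)\le(1-\eta)V(2t)+C\sqrt t .$$
Iteration gives $|v|\le Cr^\alpha$.

Interpolation with the scaled bounds of Part 1 gives $|\nabla v|\le Cr^{\alpha-1}$, with a smaller $\alpha$. By (10), $\nabla u$ obeys the same bound. Join two points at distance $l$ by going up a height $(1+\|f'\|_\infty)l$, across, and down. Integration along this path proves the Hölder bound.

**Part 3.** Let $\psi^*$ be a limit of translates $\psi_j(x+x_j,r)$ with $|x_j|\to\infty$. It solves (5) in $\{r>0\}$, has bounded displacement, and satisfies $|\psi^*|\le Kr^2$ and $\psi^*\le\Psi(y)$.

Fix a small $\delta>0$. Uniformly in $x$, the function $d_\delta^*$ tends to $0$ as $r\to0$. By (6) it tends to $+\infty$ as $r\to\infty$. If its infimum were negative, a further limit of translates would attain it, contradicting the strong maximum principle for (7).

Hence $\psi^*\ge\Psi_\delta(y)$, and letting $\delta\to0$ gives $\psi^*=\Psi(y)$. Parts 1 and 2 now give the assertions. ∎

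**Lemma 8.** Let $(\varepsilon,\psi)\in\mathcal S_\mu$ have $\sigma\le\mu^2$. Then it defines a flow, $r^{1/2}\mathbf e\in L^2(\Omega)$, and
$$\iint_\Omega r\mathcal E\,dx\,dr=-\frac12\int f^2\,p(x,f(x))\,dx,\qquad \mathcal E=\rho v^2\Big(1+\frac d{r^2}\Big)+p\Big(1-\frac{\rho u}w\Big). \tag{11}$$
If $ru_\infty'$ is bounded, then also $r^{1/2}(\rho u-u_\infty)\in L^2(\Omega)$.

*Proof.* It is a flow by (3), (9) and Lemma 7. Put $\mathbf F=\rho vU+pe_r$. The radial momentum equation is $\operatorname{div}\mathbf F=-\rho v^2/r$. Since $\nabla d=r(-\rho v/w,\ \rho u/w-1)$, we get $\operatorname{div}(d\mathbf F)=-r\mathcal E$.

Outside a bounded set, $\mathbf e$ is small and $\psi\ge0$, so $d\ge-r^2/2$. There
$$p=-\frac{w(\rho u-w)}{1-\varepsilon w^2}+O(|\mathbf e|^2),$$
so $\mathcal E\ge c|\mathbf e|^2$ and $|\mathbf F|\le C|\mathbf e|$.

Let $\chi$ be a standard cutoff between $|X|=L$ and $|X|=2L$. Since $|d|\le C\min(1,r^2)$,
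$$\iint|\nabla\chi|^2d^2/r\le CL^{-1}\ln L. \tag{12}$$
Integrate $\chi^2\operatorname{div}(d\mathbf F)$ by parts. The wall contributes the right side of (11). The cutoff term is at most $C(L^{-1}\ln L)^{1/2}(\iint_{|X|>L}\chi^2r|\mathbf e|^2)^{1/2}$. Letting $L\to\infty$ proves both the integrability and (11).

Finally, extend $d$ by $-y$ into the body. Hardy's inequality gives $\iint d^2/r^3\le\iint d_r^2/r<\infty$. The improved form of (9) gives the last claim. ∎

**Lemma 9.** If (2) holds, $(\varepsilon,\psi)\in\mathcal S_\mu$ and $\psi\ge0$, then $\psi>0$ in $\Omega$ and $m_1>0$ on all of $\Gamma$.

*Proof.* We have $(\mathcal L-Cr^2)\psi\le0$. The strong maximum principle and Hopf's lemma give the claims in $\Omega$ and on the wall.

Suppose $f(x_0)=0$. On $\Omega\cap\{|x-x_0|<2,\ r<r_1\}$ consider
$$W=r^2\big(1+r^\alpha-(x-x_0)^2\big)-2f(x)^2.$$
Here $1-a_{22}=O(r^{2\alpha})$ by Lemma 7, and $(f^2)''=O(f)=O(r)$. Thus, for small $r_1$,
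$$(\mathcal L-Cr^2)W=\alpha(2+\alpha)r^\alpha+O(r^{2\alpha}+r)>0.$$
On the boundary of the region, $W$ is positive only within a compact subset of $\Omega$. So $\psi\ge\eta W$ on the boundary for some $\eta>0$, and hence inside. It follows that $m_1(x_0,0)\ge2\eta$. ∎

## 4. Proof of Theorem 1

For large $k$ we choose a domain $G_k$. In case (M), take the periodic channel $(\mathbb R/2k\mathbb Z)\times(1/k,k)$, with $f$ extended periodically. Otherwise take a smooth bounded convex domain in $\{r>1/k\}$ that contains $(-k,k)\times(1/k,k)$. For $t\in[0,2]$ set
$$f_t=\min(t,1)f+1/k,\qquad G_k^t=G_k\cap\{r>f_t\},\qquad \varepsilon=(t-1)_+\mu^2\varepsilon_*.$$
We solve (7), with $\delta=0$, in $G_k^t$. The boundary data are $d=-f_t^2/2$ on the lower wall $r=f_t$, and $d=-1/(2k^2)$ on the rest. In particular $\psi=0$ on the lower wall.

Pull the domains back to $G_k$ by $C^{2,\nu}$ diffeomorphisms depending continuously on $t$. Freezing the coefficients of (7) and solving the linear Dirichlet problem defines a compact continuous map $T(t,\cdot)$ on $C^{1,\alpha}$. At $t=0$ the boundary data are constant, so the map is constant. Every fixed point satisfies
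$$-\tfrac12(\max f_t)^2\le d\le-1/(2k^2). \tag{13}$$
By (T1) applied to (5), the fixed points are bounded in $C^{1,\alpha}$ for small $\alpha$. By Schauder estimates they are bounded in $C^2$. So (T4) gives a continuum $\mathcal K_k$ of solutions joining $t=0$ to $t=2$.

Recall that each component of a proper closed subset of a continuum meets the boundary of that subset. Hence $\mathcal K_k$ contains a continuum $\mathcal K_k'\subset\{t\ge1\}$ joining $t=1$ to $t=2$.

By (13), $-C\le\psi\le\Psi(y)$ with $C$ independent of $k$. On $\{y\le1\}$ put $W=K_1y^2-(K_1+C)y$, where $2K_1>\sup\rho^2|B'|$. Then $\psi\ge W$ on the boundary of $G_k^t\cap\{y<1\}$. At an interior minimum of $\psi-W$ we would have $\psi_x=0$ and $a_{22}=1$. This gives $\mathcal L\psi\ge2K_1r^2$, contradicting (5). So $\psi\ge W$, and $|\psi|\le Kr^2$ with $K$ independent of $k$.

The local estimates in Part 1 of Lemma 7 therefore apply uniformly in $k$. Regard the functions $\psi(x,r+1/k)$ from $\mathcal K_k'$, cut off near $|X|=k/2$, as elements of $C_{\rm loc}(\overline\Omega)$. They lie in a compact set, and their limit points as $k\to\infty$ lie in $\mathcal S_\mu$. A subsequence of the $\mathcal K_k'$ converges in the Hausdorff metric to a continuum $\mathcal K\subset\mathcal S_\mu$ joining $\varepsilon=0$ to $\varepsilon=\mu^2\varepsilon_*$.

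By Lemma 7, $\sup\sigma$ is continuous on $\mathcal K$. It vanishes at $\varepsilon=0$. At $\varepsilon=\mu^2\varepsilon_*$ it is at least $\mu^2$, by the far-field limit. Let $\mathcal C_\mu$ be a component of $\mathcal K\cap\{\sup\sigma\le\mu^2\}$ that meets $\varepsilon=0$. It contains a point with $\sup\sigma=\mu^2$. Lemmas 7 and 8 give the remaining assertions. ∎

## 5. Proof of Theorem 2

In both cases $B'\le0$ on $(-\infty,0]$, and $\psi\ge0$ on $\partial G_k^t$. The maximum principle gives $\psi\ge0$. By (2), $\psi>0$ in $G_k^t$ and $\psi_r>0$ on the lower wall. In particular, Lemma 9 applies to $\mathcal C_\mu$. In view of Section 2, the first assertion of the theorem follows once we exclude stagnation in $\Omega$.

### Case (U)

At a stagnation point $\nabla d=-re_r$. We show that, along $\mathcal K_k$, the vector $\nabla d$ never points straight down in the interior. Write $G=G_k^t$ and let $t>0$.

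**Step 1: $\nabla d\ne0$ on $\overline G$.** We use the classical level-line argument; compare [8].

Along the closed curve $\partial G$, the function $d$ equals its maximum off the body and its minimum on the crest. On the two remaining arcs its tangential derivative is nonzero. With Hopf's lemma this gives $\nabla d\neq0$ on $\partial G$.

Suppose $X_0$ is an interior critical point, with value $c$. Each of $\{d>c\}$ and $\{d<c\}$ meets $\partial G$ in one arc. By the maximum principle, all their components reach $\partial G$. So both sets are path connected in $\overline G$.

By (T2), four short rays leave $X_0$ on which $d-c$ alternates in sign. Joining the two positive rays within $\{d>c\}$ produces a Jordan curve that separates the two negative rays. This is a contradiction.

**Step 2: the angle of $\nabla d$.** Write $\nabla d=|\nabla d|(-\sin\vartheta,\cos\vartheta)$, with $\vartheta$ continuous on $\overline G$ and $\vartheta=0$ on the crest.

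On the lower wall, $wd_x=\psi_x=-f_t'\psi_r$. Hence $0<\vartheta<\pi$ on the front of the body, and $-\pi<\vartheta<0$ on its rear. On the rest of $\partial G$, $\nabla d$ is a positive multiple of the outer normal. By convexity, $\vartheta$ runs monotonically there from $\pi$ to $-\pi$. Thus $|\vartheta|\le\pi$ on $\partial G$.

Let $N=\{X\in G:|\vartheta|>\pi\}$. Then $\psi_x=0$ on $\partial N$. If $N\ne\emptyset$, then $|\vartheta|$ takes values slightly above $\pi$, so $\psi_x\not\equiv0$ in $N$.

**Step 3: $N=\emptyset$ along $\mathcal K_k$.** Call a solution *good* if $N=\emptyset$, or if it is the unique solution at $t=0$. For $t>0$, $\vartheta$ depends continuously on the solution. So the good set is closed. We show that it is open.

Differentiating (5) in $x$ gives a homogeneous linear elliptic equation for $\psi_x$. Its coefficients are bounded uniformly on $\mathcal K_k$, since $D^2\psi$ and $B''(\psi)$ are bounded.

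Consider a good solution with $t>0$. If $|\vartheta|=\pi$ at an interior point, then $\psi_x$ has one sign near that point and vanishes at it. By the strong maximum principle, $\{|\vartheta|=\pi\}$ is then open and closed in $G$, which is impossible. So $|\vartheta|<\pi$ in $G$. For nearby solutions $N$ therefore has small measure. By (T3), $\psi_x=0$ in $N$, and so $N=\emptyset$.

Near $t=0$ we have $\varepsilon=0$, and the equation for $g=\psi_x$ is
$$\Delta g-g_r/r=r^2B''(\psi)g.$$
Let $\psi_0=\Psi(y-1/(2k^2))$. The function $g_0=\sqrt{2B(\psi_0)}$ has a positive lower bound and solves the same equation with $\psi_0$ in place of $\psi$. So $g/g_0$ solves an equation with bounded drift and zeroth-order coefficient $r^2(B''(\psi_0)-B''(\psi))$. By (13) and dominated convergence, this coefficient tends to $0$ in $L^2$ as $t\to0$. Again (T3) gives $N=\emptyset$.

By connectedness, all solutions in $\mathcal K_k$ are good. For $t>0$ we thus have $d_r>0$ at every interior zero of $\psi_x$. Equivalently, $\psi_r/r>w$ there.

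**Step 4: the limit.** For a flow in $\mathcal C_\mu$, we have $\psi_x\not\equiv0$ by Lemma 9. By (T2), $\psi_x$ changes sign near each of its zeros in $\Omega$. Each such zero is therefore a limit of zeros for the approximating solutions. Consequently
$$\rho u\ge w\ge\inf u_\infty>0\quad\text{on }\Omega\cap\{v=0\}.$$
This excludes stagnation. ∎

### Case (M)

Here we follow the continuity argument of [1, 6]. Differentiate (5) in $r$. The derivatives $\psi_{xr}$ and $\psi_{rr}$ are derivatives of $\psi_r$. Also $\partial_ra_{11}=O(|\psi_r|)$ locally, since $a_{11}=1-(\sigma/m^2)\psi_r^2/r^2$. Finally,
$$\partial_r(r^2\rho^2B')=2r\rho(\rho-m\rho_m)B'+O(|\psi_r|+|\nabla\psi_r|),$$
with $\rho_m\le0$ and $B'\le0$. So, locally in the interior,
$$a_{ij}\partial_{ij}\psi_r\le C(|\psi_r|+|\nabla\psi_r|). \tag{14}$$

We know $\psi_r>0$ on the lower wall. On the upper wall $d$ is maximal, so $\psi_r\ge rw>0$ there. By (14), $\psi_r\ge0$ implies $\psi_r>0$ on $\overline{G_k^t}$. The latter property is therefore open and closed on $\mathcal K_k$, and it holds at $t=0$. In the limit $\psi_r\ge0$, and (14) gives $u>0$ in $\Omega$. The next lemma completes the proof; its planar analogue is in [3].

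**Lemma 10.** Under (M), every flow with $u>0$ in $\Omega$ satisfies
$$\inf u>0,\qquad |v|\le\|f'\|_\infty u,\qquad p\ge\min(0,\inf_\Gamma p).$$

*Proof.* The first claim follows from Lemmas 6 and 9 and the far-field condition.

Write $U=q\tau$ with $\tau=(\cos\theta,\sin\theta)$ and $|\theta|<\pi/2$, and let $\mathbf n=(-\sin\theta,\cos\theta)$. Subscripts $s,n$ denote derivatives along $\tau,\mathbf n$. With $E=\rho q^2/(1-M^2)$, equations (1) give
$$p_n=-\rho q^2\theta_s,\qquad p_s=E\Big(\theta_n+\frac{\sin\theta}r\Big).$$
At a critical point of $\theta$, the identity $\operatorname{div}(p_s\mathbf n-p_n\tau)=0$ becomes
$$\rho q^2\theta_{ss}+E\theta_{nn}=\sin\theta\Big(\frac{E\cos\theta}{r^2}-\frac{E_n}r\Big).$$
There $p_n=0$ and $qq_n=B'\psi_n\le0$, so $E_n\le0$. Thus $\theta$ has no positive interior maximum and no negative interior minimum. Since $\tan\theta=f'$ on $\Gamma$ and $\theta\to0$ at infinity, the second claim follows.

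Similarly, $\operatorname{div}(\theta_n\tau-\theta_s\mathbf n)=0$ gives
$$\operatorname{div}\Big(\frac{p_s}E\tau+\frac{p_n}{\rho q^2}\mathbf n\Big)-\frac{\sin\theta}{rE}p_s+\frac{\cos\theta}{r\rho q^2}p_n=-\frac{2\sin^2\theta}{r^2}\le0.$$
The minimum principle gives the third claim. ∎

## 6. Low Mach barriers and the proof of Theorem 3

Consider any stagnation-free flow, so that $0<\psi\le\Psi(y)$ in $\Omega$. The constants in this section do not depend on $\sup M$.

Put $\mathcal L_0=\Delta-r^{-1}\partial_r$. Suppose $\psi-W$ has a local maximum at a point of $\Omega$ where $r+|\nabla W|/r+|D^2W|\le A$. There $m\le A$, so (4) gives $M^2+|\rho-1|\le C_A\varepsilon$. Hence, at that point,
$$\mathcal L_0W\ge r^2B'(\psi)-C_A\varepsilon. \tag{15}$$

**Lemma 11.** Let $X_0=(x_0,r_0)$, with $0<r_0\le R$, lie on the boundary of a disc of radius $\beta r_0$ that is disjoint from $\Omega$. For small $\varepsilon$,
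$$\psi(X)\le Cr_0|X-X_0|\qquad\text{if }X\in\Omega,\ |X-X_0|\le r_0/2.$$
The constant and the smallness of $\varepsilon$ depend only on $\beta,R,u_\infty,\gamma$.

*Proof.* We may assume $\beta\le1/8$. Let $Y$ be the centre of the disc. On the annulus $\beta r_0<|X-Y|<2\beta r_0$ take
$$W=A_1r_0^2\big(e^{-\lambda\beta^2}-e^{-\lambda|X-Y|^2/r_0^2}\big).$$
Choose $\lambda$, and then $A_1$, so large that $\mathcal L_0W\le-1-4R^2\sup|B'|$, and $W\ge\Psi(y)$ on the outer circle. By (15), $\psi\le W$ in the fluid part of the annulus for small $\varepsilon$. Outside the annulus the claim follows from $\psi\le Cr_0^2$. ∎

**Proof of Theorem 3.** The mechanism is that of Fraenkel's corner eddies [9].

Since $B'(0)=u_\infty''(0)>0$, there are $b_0>0$ and $r_0\in(0,1/2)$ such that $B'(\psi)\ge2b_0$ wherever $r\le2r_0$. Put
$$\xi_1=\tfrac12-x,\qquad \xi_2=r-r_0.$$
Consider any body for which $\Omega\cap\{|\xi|<r_0/2\}$ lies in the quadrant $\xi_1,\xi_2>0$. Suppose it carries a stagnation-free flow with small $\varepsilon$.

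Apply Lemma 11 at points on the two sides of the quadrant. It gives $\psi\le C\min(\xi_1,\xi_2)$ for $|\xi|\le r_0/4$. Hence $\psi\le AH$ on $|\xi|=r_0/4$, where $H=\xi_1(r^2-r_0^2)$ and $A$ does not depend on the body. Note that $\mathcal L_0H=0$.

Take a smooth $\zeta\ge0$ with $\zeta(0)=1$ and $\zeta=0$ on $[1,\infty)$. For $\lambda\geq1$ set
$$W=AH\,\zeta\Big(\frac1\lambda\ln\frac{r_0}{4|\xi|}\Big).$$
Since $H=O(|\xi|^2)$ and $\nabla H=O(|\xi|)$, we have $|\mathcal L_0W|\le CA/\lambda$. Fix $\lambda$ so that this is at most $b_0r_0^2$.

For small $\varepsilon$, (15) excludes an interior maximum of $\psi-W$. So $\psi\le W$ in $\Omega\cap\{|\xi|<r_0/4\}$. Because $\psi>0$, the set $\Omega$ contains no point with $|\xi|<\eta_0:=e^{-\lambda}r_0/4$. The number $\eta_0$ does not depend on the body.

Now take $0<\eta<\eta_0/2$ and a smooth single-crested $f$ with
$$f>r_0\ \text{ on }\big[\tfrac{1-r_0}2,\tfrac12\big],\qquad f>2r_0\ \text{ on }\big[\tfrac12,\tfrac{1+r_0}2\big],\qquad f(\tfrac12-\eta)<r_0+\eta.$$
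This body satisfies the quadrant condition, yet the point $\xi=(\eta,\eta)$ lies in $\Omega$. So it carries no stagnation-free flow for small $\varepsilon$. ∎

## 7. Proof of Theorem 4

For two flows with the same $\varepsilon$, write $[g]=g_1-g_2$.

### A uniqueness criterion without (S)

**Proposition 12.** Under (M), for each $\varepsilon$ there is at most one flow with $u>0$ and $u^2\ge\frac3{10}M^2q^2$ in $\Omega$.

*Proof.* We compare the logarithms of the radii of corresponding streamlines.

**Step 1: the equation.** Use $(x,\psi)\in\mathbb R\times(0,\infty)$ as coordinates, and write the streamlines as $r=R(x,\psi)$. Then
$$R_x=v/u,\qquad RR_\psi=1/(\rho u),\qquad v_x+Rp_\psi=0.$$
For fixed $\psi$, Bernoulli's law makes $\rho$ a function of $q$, with value $\rho_0$ at $q=0$. Let $P(\psi)$ be the stagnation pressure, so that $P'=\rho_0B'\le0$. Put
$$\Pi(q)=\int_0^q\rho(t)t\,dt=P-p,\qquad Q=\frac{2\Pi/\rho-v^2}{u}.$$
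The equations above give
$$(Rv)_x-(R^2\Pi)_\psi=-Q-R^2P'. \tag{16}$$

**Step 2: a pointwise inequality.** Continue $\rho(q)$ as a constant beyond the sonic speed. Then $\Pi(|U|)$ is convex on $\mathbb R^2$, with gradient $\rho U$. The inverse relation $q^2=Z(\Pi)$ is also convex, since $Z'=2/\rho$. In the subsonic range,
$$Z(\Pi)=\frac{2\rho_0^{\gamma-1}}{(\gamma-1)\varepsilon}\Big(1-\big(1-\gamma\varepsilon\rho_0^{-\gamma}\Pi\big)^{\frac{\gamma-1}\gamma}\Big).$$
This is a power series with nonnegative coefficients and first term $2\Pi/\rho_0$. For $\varepsilon=0$ it is simply $2\Pi$.

For $0\le t\le q$ we have $0\le-(\ln\rho)'(t)\le tM^2/q^2$. Integration gives
$$1\le\frac{2\Pi}{\rho q^2}\le\frac{e^{M^2/2}-1}{M^2/2}\le1+\frac3{10}M^2,\qquad \frac{2\Pi}{\rho_0q^2}\ge1-\frac{M^2}4.$$
The hypothesis therefore implies
$$\kappa:=Q/u\in[1,2],\qquad 2\Pi/\rho_0\ge v^2.$$

Define $F(\ell)=Z(e^{2\ell}\Pi)-e^{2\ell}v^2$. Then $F(0)=u^2$ and $F'(0)=2\kappa u^2$. For $\ell\le0$, $F$ is a sum of exponentials with nonnegative coefficients. It is thus log-convex, and $F\ge u^2e^{2\kappa\ell}$. For $\ell>0$, convexity of $Z$ and $\kappa\le2$ give
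$$F\ge u^2\big(1+\kappa(e^{2\ell}-1)\big)>u^2(1+\kappa\ell)^2.$$
In both cases,
$$\sqrt{F(\ell)}\ge u+Q\ell,\quad\text{with strict inequality if }\ell\ne0. \tag{17}$$

**Step 3: comparison.** For two flows at the same $(x,\psi)$, set $S_i=\ln R_i$ and $\ell=S_1-S_2$. The vector $\tilde U=(\sqrt{F_1(\ell)},\,e^\ell v_1)$ satisfies $\Pi(|\tilde U|)=e^{2\ell}\Pi_1$. By convexity,
$$e^{2\ell}\Pi_1-\Pi_2\ge\rho_2U_2\cdot(\tilde U-U_2).$$
Divide by $\rho_2u_2$ and use (17):
$$[R^2\Pi]\,\partial_\psi S_2-[Rv]\,\partial_xS_2\ge u_1-u_2+Q_1\ell.$$
Adding the same inequality with the indices exchanged gives $[Rv]\ell_x-[R^2\Pi]\ell_\psi\ge[Q]\ell$. With (16) this yields
$$\partial_x\big(\ell[Rv]\big)-\partial_\psi\big(\ell[R^2\Pi]\big)\ge-P'[R^2]\,\ell\ge0, \tag{18}$$
and the first inequality is strict where $\ell\neq0$.

**Step 4: integration.** Since $\rho u$ lies between positive constants, $R_i^2-f^2$ is comparable to $\psi$. By (8), $|[R^2]|\le J^2$. Hence $|\ell|\le C\min(1,\psi)/(f^2+\psi)$. Using also $|p|\le C/(1+r)$, we obtain
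$$|\ell[R^2\Pi]|\le C\min(\psi,\psi^{-1/2}),\qquad |\ell[Rv]|\le C\,\frac{|v_1|+|v_2|}{\sqrt{1+\psi}}.$$
By Lemma 8, $v_i\in L^2(dx\,d\psi)$.

Multiply (18) by a cutoff $\chi(x/L)$ and integrate over $0<\psi<L^4$. The resulting boundary and cutoff terms are $O(L^{-1})+O((L^{-1}\ln L)^{1/2})$. So the left side of (18) vanishes identically, and $\ell\equiv0$. The stream functions coincide, and hence so do the flows. ∎

### Uniqueness in cases (a)–(c)

**Case (b).** Lemma 10 gives $u^2/q^2\ge4/13>3/10$, so Proposition 12 applies.

**Case (a).** Every wall point has an exterior disc as in Lemma 11, with $\beta$ depending only on $f$. So $m\le C$ on the wall for small $\varepsilon$. On the axis the same bound follows from $\psi\le\Psi(y)$. Hence $p\ge-C$ on $\Gamma$, and by Lemma 10 everywhere. Bernoulli's law then gives $q\le C$ and $M^2\le C\varepsilon$. Since $u^2/q^2\ge(1+\|f'\|_\infty^2)^{-1}$, Proposition 12 applies for small $\varepsilon$.

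**Case (c).** This is a two-point form of the energy argument in [1, 2]. Compare the flows at the same $(x,r)$, and let $\bar\rho=(\rho_1+\rho_2)/2$. Convexity of $B$ gives $[\rho B'][\psi]\ge[\rho][B]$. By (3),
$$r^{-1}\operatorname{div}\big([\psi]\,[(-v,u)]\big)\ge[\rho U]\cdot[U]+[\rho][B]=\bar\rho\,|[U]|^2+[\rho][q^2]+[\rho][h].$$
If both flows have $M\le\mu$, the right side is at least $(1-\mu^2)\bar\rho|[U]|^2$. This is clear when $[\rho][q^2]\ge0$. Otherwise we may assume $\rho_1>\rho_2$ and $q_1<q_2\le\mu c_2$, where $c_2$ is the sound speed of the second flow. Then $|[q^2]|\le2\mu c_2|[U]|$ and $[h]\ge c_2^2[\rho]/\bar\rho$, and Young's inequality gives the claim.

Test with $\chi^2$ as in Lemma 8. Since $|[\psi]|\le C|[d]|$, estimate (12) gives $[U]=0$. The momentum equation and the far-field condition then give $[h]=0$.

### The critical density

Assume (b) or (c), and take the sets $\mathcal C_\mu$ from case (M). By uniqueness and compactness, each $\mathcal C_\mu$ is a continuous graph over an interval $[0,\varepsilon_\mu]$. These graphs agree on overlaps, so $\varepsilon_\mu$ is strictly increasing in $\mu$.

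Put $\varepsilon_{cr}=\lim_{\mu\uparrow1}\varepsilon_\mu$. Then $\sup M$ is continuous on $[0,\varepsilon_{cr})$ and has upper limit $1$ at $\varepsilon_{cr}$.

Suppose its lower limit there is $\mu_0<1$. For each $\mu\in(\mu_0,1)$ there are $\varepsilon_j\uparrow\varepsilon_{cr}$ with $\sup M=\mu$. By Lemmas 6–8 and (14), a subsequence converges to a flow at $\varepsilon_{cr}$ with $u>0$ and $\sup M=\mu$. Two different values of $\mu$ contradict uniqueness. Hence $\sup M\to1$.

Finally, suppose $\varepsilon_{cr}=\varepsilon_*=u_\infty(0)^{-2}$, and let $\varepsilon\uparrow\varepsilon_*$. On $\Gamma$ we have $B=u_\infty(0)^2/2$, so (4) and $M<1$ give $p\ge-o(1)$ there. By Lemma 10 this holds everywhere.

Where $p\ge0$ we have $m\le w$, so $p(1-\rho u/w)\ge0$. Where $p<0$ we have $m>w$ and $q>w$, so
$$p\Big(1-\frac{\rho u}w\Big)\ge\frac{pm}w(1-\cos\theta)\ge-\frac{|p|}{w^2}\,\rho v^2.$$
Thus $\mathcal E\ge(\frac12-o(1))\rho v^2$, and (11) gives $\iint\psi_x^2/r\to0$.

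Extend $\psi$ by zero into the body. It vanishes on the segment below a highest point of the body, so $\psi\to0$ in $L^2_{\rm loc}(\{0<r<J\})$. On the other hand, $\psi\ge0$ satisfies $\operatorname{div}(\nabla\psi/(r\rho))\le0$, with $\rho$ between fixed positive constants, and $\psi\ge\Psi(y-J^2/2)$ for $r\geq J$. The weak Harnack inequality [10, Thm 8.18] bounds $\psi$ below by a positive constant on each compact subset of $\{x<0,\ r>0\}$. This contradiction shows $\varepsilon_{cr}<\varepsilon_*$. ∎
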